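\documentclass[12pt]{article}
\usepackage{latexsym, amsmath, amsfonts, amsthm, amssymb}
\usepackage{times}
\usepackage{a4wide}
\usepackage{titlesec}
\titleformat{\section}{\large\bfseries}{\thesection}{1em}{}

\def \dist {{\rm dist}}
\def \vol {{\rm Vol}}
\def \RR {\mathbb R}
\def \EE {\mathbb E}
\def \PP {\mathbb P}
\def \ZZ {\mathbb Z}
\def \TT {\mathbb T}
\def \eps {\varepsilon}
\def \osc {\mathrm{Osc}}
\def \kc {k_{\rm coord}}
\def \kr {k_{\rm rat}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{The optimal dimension of a subtorus on which \\ a Lipschitz function is nearly constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Faifman, Klartag and Milman showed that a $1$-Lipschitz function on the flat torus $\TT^n$ is constant up to
$\eps$ on a coordinate subtorus of dimension about $\log n / \log \log n$. They left open whether this is optimal,
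and whether arbitrary rational subtori do better. We settle both questions. For $\eps \geq (\log n)/\sqrt{n}$ the
optimal dimension is of order $\eps \sqrt{n}$, for coordinate subtori and for rational subtori alike.
A subtorus of this dimension exists even when the gradient is bounded only in $L^p$, as long as $p$ exceeds the dimension
of the subtorus by a fixed factor.
\end{abstract}

\section{Background and Results}

A regular function of many variables tends to be nearly constant on some large, highly structured part of its domain.
The model result is Milman's theorem \cite{milman}, which underlies his proof of Dvoretzky's theorem: a $1$-Lipschitz function on the
sphere $S^n$ varies by at most $\eps$ on a great subsphere of large dimension. On the sphere the quantitative picture is clear.
The dimension may be taken to be of order $\eps^2 n$, see Gordon \cite{gordon} and Schechtman \cite{schechtman},
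and the proofs rest on concentration of measure. For norms, a polynomial dependence on $\eps$ in Dvoretzky's theorem was
obtained recently by Klartag and Moshe \cite{KM}.

\medskip On the flat torus $\TT^n = \RR^n / \ZZ^n$, Lipschitz functions do not concentrate as $n \to \infty$.
Nevertheless, Faifman, Klartag and Milman \cite{FKM} proved that any $1$-Lipschitz function on $\TT^n$ varies by at most $\eps \in (0,1]$
on a coordinate subtorus of dimension
\begin{equation} k = \left \lfloor c \, \frac{\log n}{\log \log (3n) + |\log \eps|} \right \rfloor, \label{eq_fkm} \end{equation}
where $c > 0$ is a universal constant. Their paper ends with two questions \cite[Remark 4]{FKM}. Is the dependence on $n$
in (\ref{eq_fkm}) optimal? Does one get a better estimate by allowing all rational subtori? Faifman and Klartag \cite{FK} later
obtained a qualitative counterpart of (\ref{eq_fkm}) on the infinite-dimensional torus, without addressing these questions.
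We are not aware of any published improvement of (\ref{eq_fkm}), nor of any upper bound for rational subtori.
In this paper we develop the method of \cite{FK} and answer both questions.

\medskip We first fix our notation. Let $\pi: \RR^n \to \TT^n$ be the quotient map, let $\dist$ be the Euclidean distance
on $\TT^n$, and let $\sigma$ be the uniform probability measure. All integrals and $L^p$-norms on tori refer to $\sigma$.
We write $| \cdot |$ for the Euclidean norm, $\| t \|$ for the distance from $t \in \TT$ to zero, and $\log$ for the natural logarithm.
A {\it rational subtorus} of dimension $k$ is a set $M = x + \pi(E)$, where $x \in \TT^n$ and $E \subseteq \RR^n$
is a $k$-dimensional subspace spanned by integer vectors. It is a {\it coordinate subtorus} if $E$ is spanned by $k$ of the standard
unit vectors. In a {\it random} coordinate subtorus, these $k$ vectors and the point $x$ are chosen uniformly and independently. We put
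$$ \osc(f;M) = \max_M f - \min_M f. $$
Let $\kc(n,\eps)$ be the largest $k \leq n$ such that every $1$-Lipschitz function $f: \TT^n \to \RR$ satisfies $\osc(f;M) \leq \eps$
for some $k$-dimensional coordinate subtorus $M$. Define $\kr(n,\eps)$ in the same way, with rational subtori.
Here is the answer to the two questions:

\begin{theorem} Let $n \geq 2$ and $(\log n) / \sqrt{n} \leq \eps \leq \sqrt{n}$. Then
$$ \left \lfloor \frac{\eps \sqrt{n}}{2} \right \rfloor \leq \kc(n,\eps) \leq \kr(n,\eps) \leq C \eps \sqrt{n}, $$
where $C > 0$ is a universal constant. \label{thm1}
\end{theorem}

Thus the true dimension is exponentially larger than (\ref{eq_fkm}), and rational subtori gain at most a constant factor.
An example to keep in mind is the $1$-Lipschitz function
\begin{equation} h(x) = \frac{1}{\sqrt{n}} \sum_{i=1}^n \| x_i \| \qquad \qquad (x \in \TT^n). \label{eq_example} \end{equation}
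Its oscillation on each $k$-dimensional coordinate subtorus equals $k / (2 \sqrt{n})$, so that $\kc(n,\eps) \leq 2 \eps \sqrt{n}$ for all $\eps$.
However, $h$ says very little about rational subtori. When $n$ is even, it is exactly constant on the rational subtorus
$\{ x \, ; \, x_{2i} = x_{2i-1} + 1/2 \ \forall i \leq n/2 \}$, whose dimension is $n/2$. The last inequality in Theorem \ref{thm1} requires
a function for which no such cancellation occurs, along any of the infinitely many rational directions.

\medskip The estimate (\ref{eq_fkm}) was deduced in \cite{FKM} from a stronger theorem, in which the Lipschitz condition is replaced by
$\int |\nabla f|^p \leq 1$ with $p = (1 + \alpha) k$ and $0 < \alpha \leq 1$. The dimension obtained there is again at most of order
$\log n / \log \log n$. We get the optimal dependence on $n$ and $k$ in this generality too, in the form of a Morrey inequality for random subtori.

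\begin{theorem} Let $1 \leq k \leq n$ and $k < p < \infty$. Let $M \subseteq \TT^n$ be a random $k$-dimensional coordinate subtorus.
Then for any Lipschitz function $f: \TT^n \to \RR$,
$$ \EE \, \osc(f;M) \leq C \cdot \frac{p}{p-k} \cdot \frac{k}{\sqrt{n}} \cdot \| \nabla f \|_{L^p}, $$
where $C > 0$ is a universal constant. \label{thm2}
\end{theorem}

In the setting of \cite{FKM} just described, any $k \leq c \alpha \eps \sqrt{n}$ is therefore admissible.
The function (\ref{eq_example}) shows that the factor $k / \sqrt{n}$ cannot be improved. The assumption $p > k$ is needed as well, when $k \geq 2$.
Indeed, if $p \leq k$ then points of $\TT^k$ have zero $p$-capacity. Hence there is a Lipschitz function $\varphi: \TT^k \to [0,1]$ with $\varphi(0) = 1$
for which both $\| \nabla \varphi \|_{L^p}$ and the measure of the support are as small as we wish. The function
$f(x) = \max_{i_1 < \ldots < i_k} \varphi(x_{i_1}, \ldots, x_{i_k})$ then has an arbitrarily small gradient in $L^p$, while $\osc(f;M) = 1$ with probability close to one.

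\medskip The upper bound in Theorem \ref{thm1} comes from the following:

\begin{theorem} Let $n \geq 2$ and $1 \leq k \leq n$. There exists a $1$-Lipschitz function $f: \TT^n \to \RR$ such that for every
$k$-dimensional rational subtorus $M \subseteq \TT^n$,
$$ \osc(f;M) \geq \frac{n^{-40/k}}{1600} \cdot \frac{k}{\sqrt{n}}. $$ \label{thm3}
\end{theorem}

Let us indicate where the ideas come from. In \cite{FK} the free coordinates are drawn at random, which makes the corresponding partial
derivatives small on average. An arbitrary point is then joined to a typical one by a chain of random points, one coordinate at a time,
and each link is estimated by H\"older's inequality against the density of an intermediate point. That density is of order $\eps^{-k}$ or larger, which
limits the method to logarithmic dimension. We keep both ingredients, but separate them. In Lemma \ref{lem_coord} we maximize over each coordinate
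{\it before} drawing the next one, somewhat as in the greedy construction of coalitions by Kahn, Kalai and Linial \cite{KKL}. No density appears there.
A random chain and H\"older's inequality are used in Lemma \ref{lem_chain}, in order to break a Sobolev function into Lipschitz pieces.
This kind of Lipschitz truncation is classical \cite{liu, hajlasz}, and a dimension-free version is due to Ambrosio, Bru\`e and Trevisan \cite{ABT}.
Since our exponent $p$ grows with $k$, we need a constant that is also independent of $p$.

\medskip The function in Theorem \ref{thm3} is the distance to a union of random translates of one body. This body lies inside a cube, yet
its volume grows under thickening almost as slowly as that of a Euclidean ball of comparable volume. It is a variant of the ``spherical cubes'' of Kindler, O'Donnell, Rao
and Wigderson \cite{KORW}, see also Alon and Klartag \cite{AK}. We estimate its neighborhoods by an infimum-convolution argument in the style of Maurey \cite{maurey}.

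\medskip Our results leave one range undecided. When $k$ is much smaller than $\log n$, which corresponds to $\eps$ below the range of Theorem \ref{thm1},
we do not know whether rational subtori can achieve an oscillation of smaller order than $k / \sqrt{n}$. By Theorem \ref{thm3}, the gain is at most a factor of order $n^{40/k}$.
We made no attempt to optimize the numerical constants.

\section{Proofs}

We use three standard facts about Lipschitz functions. They are differentiable almost everywhere. Two of them have the same gradient
almost everywhere on the set where they coincide. A real-valued Lipschitz function on a subset of $\TT^n$ extends to $\TT^n$ with the same Lipschitz constant.

\begin{lemma} Let $1 \leq k \leq n$ and let $M$ be a random $k$-dimensional coordinate subtorus. Let $u: \TT^n \to \RR$ be $1$-Lipschitz, and suppose that
$\sigma(\{ \nabla u \neq 0 \}) \leq \delta$ for some $0 < \delta \leq 1$. Then
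$$ \EE \, \osc(u;M) \leq \min \left \{ 2, \, 8 \delta^{1/k} \right \} \cdot \frac{k}{\sqrt{n}}. $$ \label{lem_coord}
\end{lemma}

\begin{proof} Draw the free coordinates $i_1, \ldots, i_k$ of $M$ one after the other, without replacement.
Given $i_1, \ldots, i_{j-1}$, the index $i_j$ is uniform among $n_j = n - j + 1$ values. Note that
\begin{equation} \sum_{j=1}^k \frac{1}{\sqrt{n_j}} \leq 2 \left( \sqrt{n} - \sqrt{n-k} \right) \leq \frac{2k}{\sqrt{n}}. \label{eq_sum} \end{equation}
For a continuous function $w$, let $S_i w(x)$ be the maximum of $w$ on the circle through $x$ in the $i^{th}$ coordinate direction.
If $w$ is $1$-Lipschitz then so is $S_i w$, being a supremum of translates of $w$. The oscillation of a function on a circle is at most half of its total variation. Hence for Lipschitz $w$,
\begin{equation} \int_{\TT^n} (S_i w - w) \leq \frac{1}{2} \int_{\TT^n} \left| \frac{\partial w}{\partial x_i} \right|. \label{eq_tv} \end{equation}
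Fix $\tau > 0$ and put $t_j = \tau / \sqrt{n_j}$. Define random functions by $u_0 = u$ and
$$ u_j = \max \left \{ u_{j-1}, \, S_{i_j} u_{j-1} - t_j \right \} \qquad \qquad (j=1,\ldots,k). $$
Each $u_j$ is $1$-Lipschitz and is determined by $i_1, \ldots, i_j$. By induction on $j$,
\begin{equation} S_{i_j} \cdots S_{i_1} u \leq u_j + t_1 + \ldots + t_j. \label{eq_major} \end{equation}
Denote $\delta_j = \EE \, \sigma(\{ \nabla u_j \neq 0 \})$. Condition on $i_1, \ldots, i_{j-1}$ and average over $i_j$. By the Cauchy--Schwarz inequality,
at almost every point the average of $|\partial u_{j-1} / \partial x_{i_j}|$ is at most $|\nabla u_{j-1}| / \sqrt{n_j}$.
Since $|\nabla u_{j-1}| \leq 1$, we deduce from (\ref{eq_tv}) that
\begin{equation} \EE \int_{\TT^n} \left( S_{i_j} u_{j-1} - u_{j-1} \right) \leq \frac{\delta_{j-1}}{2 \sqrt{n_j}}. \label{eq_step} \end{equation}
The functions $u_j$ and $u_{j-1}$ differ only where $S_{i_j} u_{j-1} - u_{j-1} > t_j$. By (\ref{eq_step}) and Markov's inequality,
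the expected measure of this set is at most $\delta_{j-1} / (2 \tau)$. Outside it the two gradients agree almost everywhere. Therefore
$\delta_j \leq \delta_{j-1} (1 + 1/(2 \tau))$, and
\begin{equation} \delta_{j-1} \leq \min \left \{ 1, \, \delta \left( 1 + \frac{1}{2 \tau} \right)^{k-1} \right \} \qquad \qquad (j=1,\ldots,k). \label{eq_delta} \end{equation}
Moreover $u_j - u_{j-1} \leq S_{i_j} u_{j-1} - u_{j-1}$. The base point of $M$ is uniform, so (\ref{eq_major}) and (\ref{eq_step}) give
\begin{equation} \EE \max_M u - \int_{\TT^n} u = \EE \int_{\TT^n} \left( S_{i_k} \cdots S_{i_1} u - u \right)
\leq \sum_{j=1}^k \frac{\tau + \delta_{j-1}/2}{\sqrt{n_j}}. \label{eq_total} \end{equation}
If we use $\delta_{j-1} \leq 1$ and (\ref{eq_sum}), and let $\tau \to 0$, we see that the left-hand side of (\ref{eq_total}) is at most $k / \sqrt{n}$.
Next take $\tau = \delta^{1/k}$. We claim that $\delta_{j-1} \leq 2 \tau$. This is clear when $\tau \geq 1/2$, while for $\tau < 1/2$
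we get from (\ref{eq_delta}) that $\delta_{j-1} \leq \tau (\tau + 1/2)^{k-1} \leq \tau$. Thus the left-hand side of (\ref{eq_total}) is also at most
$4 \delta^{1/k} k / \sqrt{n}$. Adding the same two bounds for $-u$ completes the proof.
\end{proof}

For $z \in \RR^n$ and a continuous function $\varphi \geq 0$ on $\TT^n$, viewed as a periodic function on $\RR^n$, put
$$ H_z \varphi(x) = \sup_{\rho > 0} \frac{1}{\rho} \int_0^{\rho} \varphi(x + s z) \, ds. $$
The flow $x \mapsto x + sz$ preserves $\sigma$. Hence, by the dominated ergodic theorem (the one-sided Hardy--Littlewood inequality for flows, see e.g. \cite{krengel}),
\begin{equation} \| H_z \varphi \|_{L^q} \leq \frac{q}{q-1} \| \varphi \|_{L^q} \qquad \qquad (1 < q < \infty). \label{eq_HL} \end{equation}

\begin{lemma} Let $2 \leq p < \infty$ and let $f: \TT^n \to \RR$ be smooth. Then there exists a bounded, measurable function $G: \TT^n \to [0,\infty)$ with
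$\| G \|_{L^p} \leq 50 \| \nabla f \|_{L^p}$ such that
$$ |f(x) - f(y)| \leq \left( G(x) + G(y) \right) \cdot \dist(x,y) \qquad \qquad \text{for all} \ x,y \in \TT^n. $$ \label{lem_chain}
\end{lemma}

\begin{proof} Let $Z$ be a standard Gaussian vector in $\RR^n$. Write $g = |\nabla f|$ and $r = (p+1)/2 \geq 3/2$. For $z \in \RR^n$ write $g_z = |\langle \nabla f, z \rangle|$.
Define two bounded functions on $\TT^n$,
$$ G_1(x) = \EE \, H_Z g_Z (x), \qquad \qquad G_2(x) = \left( \EE \, H_Z (g^r)(x) \right)^{1/r}. $$
The $p^{th}$ absolute moment of a standard Gaussian variable is at most $p^{p/2}$. By Jensen's inequality and (\ref{eq_HL}),
$$ \int_{\TT^n} G_1^p \leq 2^p \, \EE \int_{\TT^n} g_Z^p \leq 2^p p^{p/2} \int_{\TT^n} g^p. $$
We also apply (\ref{eq_HL}) with $q = p/r$, for which $q/(q-1) = 2p/(p-1) \leq 4$. By the triangle inequality in $L^q$, this gives
$\| G_2 \|_{L^p} \leq 4^{1/r} \| g \|_{L^p} \leq 3 \| g \|_{L^p}$. Consequently the function
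$$ G = \frac{2}{\sqrt{p}} \, G_1 + 2 e^2 G_2 $$
satisfies $\| G \|_{L^p} \leq (4 + 6 e^2) \| g \|_{L^p} \leq 50 \| g \|_{L^p}$.

\medskip Fix $x \neq y$, and choose $v \in \RR^n$ with $y = x + \pi(v)$ and $|v| = \dist(x,y)$. Set $\rho = |v| / \sqrt{p}$, and let $R$ be uniform in
$[\rho, 2 \rho]$ and independent of $Z$. We join $x$ to $y$ by the random chain
$$ x, \qquad x + RZ, \qquad y + RZ, \qquad y. $$
For the first link,
\begin{equation} \EE |f(x + RZ) - f(x)| \leq \EE \int_0^{2 \rho} g_Z(x + sZ) \, ds \leq 2 \rho \, G_1(x), \label{eq_link1} \end{equation}
and the last link is likewise bounded by $2 \rho \, G_1(y)$. For the middle link,
\begin{equation} \EE |f(y + RZ) - f(x + RZ)| \leq |v| \int_0^1 \EE \, g(x + \lambda v + RZ) \, d \lambda. \label{eq_link2} \end{equation}
Fix $\lambda \in [0,1]$ and put $a = \lambda v / R$, so that $|a|^2 \leq p$. Given $R$, the law of $Z + a$ has density
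$D = \exp(\langle a, Z \rangle - |a|^2/2)$ with respect to the law of $Z$. With $r' = r/(r-1)$ we have
$$ \left( \EE [ D^{r'} \, | \, R ] \right)^{1/r'} = \exp \left( \frac{|a|^2}{2(r-1)} \right) \leq \exp \left( \frac{p}{p-1} \right) \leq e^2. $$
By H\"older's inequality,
$$ \EE \, g(x + \lambda v + RZ) = \EE \left[ g(x + RZ) D \right] \leq e^2 \left( \EE \, \frac{1}{\rho} \int_{\rho}^{2 \rho} g^r(x + sZ) \, ds \right)^{1/r}
\leq 2 e^2 G_2(x). $$
We substitute this in (\ref{eq_link2}) and add the estimates of the three links.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}] If $k = 1$, the oscillation is at most half of the total variation on the circle $M$. As in the proof of (\ref{eq_step}),
this gives $\EE \, \osc(f;M) \leq \| \nabla f \|_{L^1} / (2 \sqrt{n})$. Assume then that $k \geq 2$, so that $p > 2$. Convolution with a smooth probability density does not increase $\| \nabla f \|_{L^p}$,
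and such convolutions approximate $f$ uniformly. We may thus assume that $f$ is smooth and non-constant, and normalize it so that $\| \nabla f \|_{L^p} = 1/50$.

\medskip Let $G$ be the function from Lemma \ref{lem_chain}. Then $\| G \|_{L^p} \leq 1$. For $\ell \geq 0$ the set $A_{\ell} = \{ G \leq 2^{\ell} \}$ is non-empty, and
its complement has measure at most $2^{-\ell p}$. The restriction of $f$ to $A_{\ell}$ is $2^{\ell+1}$-Lipschitz. Extend it to a $2^{\ell+1}$-Lipschitz function $f_{\ell}$ on $\TT^n$.
Since $G$ is bounded, $f_{\ell} = f$ for all large $\ell$. Hence
$$ f = f_0 + \sum_{\ell \geq 0} (f_{\ell+1} - f_{\ell}), $$
where the sum is finite. The function $f_{\ell+1} - f_{\ell}$ is $6 \cdot 2^{\ell}$-Lipschitz and vanishes on $A_{\ell}$, so its gradient vanishes almost everywhere on $A_{\ell}$.
We apply Lemma \ref{lem_coord} to each term. With $\alpha = p/k - 1 > 0$,
$$ \EE \, \osc(f;M) \leq \frac{k}{\sqrt{n}} \left( 4 + 48 \sum_{\ell \geq 0} 2^{\ell} \cdot 2^{-\ell p / k} \right)
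= \frac{k}{\sqrt{n}} \left( 4 + \frac{48}{1 - 2^{-\alpha}} \right). $$
Finally, $1 - 2^{-\alpha} \geq \min \{ \alpha, 1 \} / 2 \geq \alpha / (2 + 2 \alpha) = (p-k)/(2p)$. The theorem follows with $C = 5000$.
\end{proof}

We turn to rational subtori. Write $B^n$ for the closed Euclidean unit ball in $\RR^n$. Thickening the cube $[-1,1]^n$ by a small amount $r$ multiplies its volume by about $e^{rn}$.
The next lemma provides a subset of the cube for which the exponent is only of order $r \sqrt{n}$.

\begin{lemma} For any $n \geq 1$ there is a compact set $K \subseteq [-1,1]^n$ of positive volume such that
$$ \vol(K + r B^n) \leq 4n \cdot e^{8 r \sqrt{n}} \cdot \vol(K) \qquad \qquad \text{for all} \ 0 < r \leq \sqrt{n}. $$ \label{lem_body}
\end{lemma}

\begin{proof} Let $\varphi(t) = \max \{ 1 - |t|, 0 \}$ and $\Phi(x) = \prod_{i=1}^n \varphi^2(x_i)$. Denote $b = \int_{\RR} \varphi^2 = 2/3$ and
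$V(\lambda) = \vol(\{ \Phi \geq \lambda \})$. Then $\int_0^1 V = b^n$, and $V(\lambda) \leq 2^n$ for $\lambda > 0$. With $\lambda_0 = 3^{-n}/2$ we obtain
$$ \int_{\lambda_0}^1 V(\lambda) \, d \lambda \geq \frac{b^n}{2}, \qquad \qquad \int_{\lambda_0}^1 \frac{d \lambda}{\lambda} \leq 2n. $$
Hence there is $\lambda \in [\lambda_0, 1]$ with $\lambda V(\lambda) \geq b^n / (4n)$. Set $K = \{ \Phi \geq \lambda \}$.

\medskip Given $r$, put $s = r / \sqrt{n} \leq 1$ and
$$ \psi(y) = \sup_{t \in [-1,1]} \varphi^2(t) e^{-(t-y)^2 / s} \qquad \qquad (y \in \RR). $$
Write $d = |t - y|$. Since $\varphi$ is $1$-Lipschitz, the Cauchy--Schwarz inequality yields
$$ \varphi^2(t) \leq (\varphi(y) + d)^2 \leq \left( \varphi^2(y) + s \right) \left( 1 + d^2/s \right) \leq \left( \varphi^2(y) + s \right) e^{d^2/s}. $$
Thus $\psi \leq \varphi^2 + s$. For $|y| > 1$ we have $\varphi(t) \leq d$ and $d \geq |y| - 1$. As $d^2 e^{-d^2/(2s)} \leq s$, it follows that
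$\psi(y) \leq s e^{-(|y|-1)^2/2}$ for such $y$. Consequently,
$$ \int_{\RR} \psi \leq b + \left( 2 + \sqrt{2 \pi} \right) s \leq b (1 + 7s). $$
Any $y \in K + r B^n$ lies within distance $r$ of a point where $\Phi \geq \lambda$, and so $\prod_i \psi(y_i) \geq \lambda e^{-r^2/s}$. Integrating,
$$ \vol(K + r B^n) \leq \frac{e^{r^2/s}}{\lambda} \cdot b^n e^{7sn} \leq 4n \cdot e^{8 r \sqrt{n}} \cdot V(\lambda). \qedhere $$
\end{proof}

Let $m \geq 2$ be an integer. By an {\it $(m,k)$-grid} we mean a set
\begin{equation} Q = \left \{ x + \sum_{j=1}^k a_j v_j \, ; \, a_1, \ldots, a_k \in \{ 0, \ldots, m-1 \} \right \}, \label{eq_grid} \end{equation}
where $x, v_1, \ldots, v_k \in \TT^n$ have the following property: there are distinct indices $i_1, \ldots, i_k$ such that the coordinate $i_{\ell}$ of $v_j$
equals $1/m$ if $\ell = j$, and equals zero otherwise. The remaining coordinates of the $v_j$ are arbitrary. A grid has $m^k$ points, and the projection
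to the coordinates $i_1, \ldots, i_k$ maps it bijectively onto a translate of $(m^{-1} \ZZ / \ZZ)^k$.

\begin{proposition} Let $n \geq 2$, $1 \leq k \leq n$ and $m \geq 2$ be integers with $m^k \geq n^{40}$. Then there is a $1$-Lipschitz function $f: \TT^n \to \RR$
such that for every $(m,k)$-grid $Q$,
$$ \osc(f;Q) \geq \frac{k}{800 \, m \sqrt{n}}. $$ \label{prop_grid}
\end{proposition}

\begin{proof} Denote
$$ N = m^k, \qquad \qquad r = \frac{k}{100 \sqrt{n}}, \qquad \qquad \eta = \frac{r}{4m}. $$
Let $K$ be the set from Lemma \ref{lem_body}, let $W = \pi(K / (4m))$, and let $U$ be the closed $\eta$-neighborhood of $W$ in $\TT^n$.
The map $\pi$ is injective on $K / (4m)$, and $U = \pi((K + r B^n) / (4m))$. Since $e^{8 r \sqrt{n}} \leq 2^{k/4} \leq N^{1/4}$, Lemma \ref{lem_body} shows that
\begin{equation} \sigma(U) \leq 4 n N^{1/4} \sigma(W). \label{eq_ratio} \end{equation}
Fix a grid $Q$ with indices $i_1, \ldots, i_k$. We claim that for every $y \in \TT^n$,
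\begin{equation} \# \left( Q \cap (y + W) \right) \leq 1 \qquad \text{and} \qquad \# \left( Q \cap (y + U) \right) \leq \sqrt{N}. \label{eq_count} \end{equation}
Two distinct points of $Q$ differ by at least $1/m$ in some coordinate, whereas $\| w_i \| \leq 1/(4m)$ for all $w \in W$ and all $i$. This proves the first inequality.
For the second, let $q \in Q \cap (y + U)$, and let $S$ be the set of all $\ell$ with $\| q_{i_{\ell}} - y_{i_{\ell}} \| \geq 1/(2m)$.
Each $\ell \in S$ contributes at least $(4m)^{-2}$ to the squared distance from $q - y$ to any point of $W$. Hence
$\#(S) \leq (4 m \eta)^2 = r^2 \leq \beta k$, where $\beta = 10^{-4}$. For $\ell \notin S$ there is at most one possible value of $q_{i_{\ell}}$.
The number of possible points $q$ is therefore at most
$$ m^{\beta k} \sum_{j \leq \beta k} \binom{k}{j} \leq m^{\beta k} \cdot 4^{\beta k} \left( 1 + \frac{1}{4} \right)^k \leq N^{3 \beta + 1/3} \leq \sqrt{N}, $$
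and (\ref{eq_count}) is proven. Averaging (\ref{eq_count}) over $y$, we also find that $\sigma(U) \leq N^{-1/2} \leq 1/8$.

\medskip Let $J = \lfloor 1 / (4 \sigma(U)) \rfloor \geq 1/(8 \sigma(U))$, and let $Y_1, \ldots, Y_J$ be independent, uniform points in $\TT^n$. Define
$$ A = \bigcup_{j=1}^J (Y_j + W), \qquad \qquad f(x) = \dist(x, A). $$
The function $f$ is $1$-Lipschitz. If $\osc(f;Q) < \eta$, then either $Q$ misses $A$, or else $Q$ is covered by the sets $Y_j + U$.
By the first part of (\ref{eq_count}), each $Y_j + W$ meets $Q$ with probability exactly $N \sigma(W)$. We use (\ref{eq_ratio}) and the inequality $N^{1/4} \geq n^{10} \geq 16 n$ to get
$$ \PP(Q \cap A = \emptyset) \leq e^{-J N \sigma(W)} \leq \exp \left( -\frac{N^{3/4}}{32 n} \right) \leq e^{-\sqrt{N}/2}. $$
Next consider the independent random variables $X_j = \#(Q \cap (Y_j + U)) / \sqrt{N}$. They take values in $[0,1]$ by (\ref{eq_count}), and
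$\sum_j \EE X_j = J \sigma(U) \sqrt{N} \leq \sqrt{N}/4$. If the sets $Y_j + U$ cover $Q$ then $\sum_j X_j \geq \sqrt{N}$. Since $e^t \leq 1 + (e-1) t$ on $[0,1]$,
the probability of this event is at most
$$ e^{-\sqrt{N}} \prod_{j=1}^J \EE e^{X_j} \leq \exp \left( -\sqrt{N} + \frac{e-1}{4} \sqrt{N} \right) \leq e^{-\sqrt{N}/2}. $$
To summarize, for each fixed grid,
\begin{equation} \PP \left( \osc(f;Q) < \eta \right) \leq 2 e^{-\sqrt{N}/2}. \label{eq_single} \end{equation}

\medskip Set $L = 800 n m^2$, and say that a grid is {\it discrete} if all coordinates of $x, v_1, \ldots, v_k$ in (\ref{eq_grid}) are multiples of $1/L$.
There are at most $L^{n(k+1)}$ discrete grids. We have $\log (800 n) \leq 4n$, $\log N \leq 4 N^{1/4}$ and $2 \leq n \leq N^{1/40}$. Hence
$$ n (k+1) \log L \leq 2 n k \log (800 n) + 4 n \log N \leq 8 n^3 + 16 n N^{1/4} \leq 24 N^{11/40}, $$
while $\sqrt{N}/2 \geq 256 N^{11/40}$. By (\ref{eq_single}) and the union bound, we may fix $Y_1, \ldots, Y_J$ so that $\osc(f;Q) \geq \eta$ for all discrete grids $Q$.

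\medskip Now let $Q$ be an arbitrary grid. Round each coordinate of $x, v_1, \ldots, v_k$ to a nearest multiple of $1/L$. The entries $0$ and $1/m$ are unchanged, as $m$ divides $L$,
and thus we obtain a discrete grid. Each point of $Q$ moves by at most
$$ \sqrt{n} \cdot \frac{1 + k(m-1)}{2L} \leq \frac{\sqrt{n} \, k m}{2L} = \frac{\eta}{4}. $$
Since $f$ is $1$-Lipschitz, $\osc(f;Q) \geq \eta / 2 = k / (800 \, m \sqrt{n})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}] Let $m = \lceil n^{40/k} \rceil$. Then $2 \leq m \leq 2 n^{40/k}$ and $m^k \geq n^{40}$.
Take $f$ from Proposition \ref{prop_grid}. It suffices to show that every $k$-dimensional rational subtorus $M = x + \pi(E)$ contains an $(m,k)$-grid.
As $\dim E = k$, there are indices $i_1, \ldots, i_k$ such that the projection to these coordinates maps $E$ onto $\RR^k$. Choose $w_j \in E$ whose
projection is $1/m$ times the $j^{th}$ standard unit vector. The grid (\ref{eq_grid}) with $v_j = \pi(w_j)$ is contained in $M$.
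\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}] The first inequality follows from Lemma \ref{lem_coord} with $\delta = 1$. The second holds because coordinate subtori are rational.
For the third, let $k = \kr(n, \eps)$. If $k < \log n$ then $k \leq \eps \sqrt{n}$, by our assumption on $\eps$. If $k \geq \log n$ then $n^{-40/k} \geq e^{-40}$,
and Theorem \ref{thm3} implies that $k \leq 1600 \, e^{40} \, \eps \sqrt{n}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} Alon, N., Klartag, B., {\it Economical toric spines via Cheeger's inequality}. J. Topol. Anal. 1 (2009), 101--111.

\bibitem{ABT} Ambrosio, L., Bru\`e, E., Trevisan, D., {\it Lusin type approximation of Sobolev by Lipschitz functions, in Gaussian and $RCD(K,\infty)$ spaces}.
Adv. Math. 339 (2018), 426--452.

\bibitem{FK} Faifman, D., Klartag, B., {\it Lipschitz functions on the infinite-dimensional torus}. arXiv:1411.1620.

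\bibitem{FKM} Faifman, D., Klartag, B., Milman, V., {\it On the oscillation rigidity of a Lipschitz function on a high-dimensional flat torus}.
Geometric Aspects of Functional Analysis, Lecture Notes in Math. 2116, Springer (2014). arXiv:1402.5589.

\bibitem{gordon} Gordon, Y., {\it Some inequalities for Gaussian processes and applications}. Israel J. Math. 50 (1985), 265--289.

\bibitem{hajlasz} Haj{\l}asz, P., {\it Sobolev spaces on an arbitrary metric space}. Potential Anal. 5 (1996), 403--415.

\bibitem{KKL} Kahn, J., Kalai, G., Linial, N., {\it The influence of variables on Boolean functions}. Proc. 29th IEEE FOCS (1988), 68--80.

\bibitem{KORW} Kindler, G., O'Donnell, R., Rao, A., Wigderson, A., {\it Spherical cubes and rounding in high dimensions}. Proc. 49th IEEE FOCS (2008), 189--198.

\bibitem{KM} Klartag, B., Moshe, S., {\it A polynomial bound in Dvoretzky's theorem}. arXiv:2610.03204.

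\bibitem{krengel} Krengel, U., {\it Ergodic theorems}. Walter de Gruyter, Berlin, 1985.

\bibitem{liu} Liu, F.-C., {\it A Luzin type property of Sobolev functions}. Indiana Univ. Math. J. 26 (1977), 645--651.

\bibitem{maurey} Maurey, B., {\it Some deviation inequalities}. Geom. Funct. Anal. 1 (1991), 188--197.

\bibitem{milman} Milman, V. D., {\it A new proof of A. Dvoretzky's theorem on cross-sections of convex bodies}. Funct. Anal. Appl. 5 (1971), 288--295.

\bibitem{schechtman} Schechtman, G., {\it A remark concerning the dependence on $\eps$ in Dvoretzky's theorem}.
Geometric Aspects of Functional Analysis, Lecture Notes in Math. 1376, Springer (1989), 274--277.

\end{thebibliography}

\end{document}
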